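# Maximum-Level Vertices among Coinciding Lines

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $L$ be a multiset of $n$ lines in the plane. Halperin, Har-Peled, Mehlhorn, Oh and Sharir find all the maximum-level vertices of the arrangement $\mathcal A(L)$ in $O(n\log n)$ time when the lines are distinct, and in $O(n^{4/3}\log^3 n)$ time when they may coincide.

We show that coincidences alone do not obstruct a near-linear algorithm. If no three distinct lines are concurrent, then $O(n\log^3 n)$ time suffices, whatever the multiplicities. In general our algorithm takes $O((n+Z)\log^3 n)$ time, where $Z$ measures the amount of concurrency. The analysis rests on a combinatorial bound: if no vertex lies above a level, then only $O((n+Z)\log n)$ edges lie on or above it.

Finally, we show that on every input the algorithm runs in time proportional, up to a factor of $\log^2 n$, to the maximum complexity of a level in a simple arrangement. By a recently announced bound on $k$-sets, this is $n^{1+o(1)}$.

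## 1. Introduction

Let $L$ be a multiset of $n$ lines in the plane. We reserve the word *line* for the distinct lines, and call the $n$ elements of $L$ their *copies*. The level of a vertex $v$ of $\mathcal A(L)$ is the number of copies that pass strictly below $v$. We wish to find all the vertices of maximum level. We assume that there is at least one vertex and that no line is vertical; see [HHMOS20] for the treatment of vertical lines.

Exercise 8.13 in de Berg et al. [BCKO08] asks for an $O(n\log n)$ algorithm. Halperin et al. [HHMOS20] observed that degeneracies make the problem nontrivial, and solved it for distinct lines with arbitrary concurrencies. They show that the number of vertices essentially doubles from each level to the next, until the answer is reached. This fails when lines coincide, because consecutive levels can then share edges. For that case they trace entire levels, in $O(n^{4/3}\log^3 n)$ total time.

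Let $c(v)$ be the number of copies that pass through or above $v$. The level of $v$ is $n-c(v)$, so we seek the vertices that attain
$$k_0:=\min_v c(v).$$
Let $z(v)$ be the number of copies through $v$ that belong neither to the line of smallest slope through $v$ nor to the line of largest slope through $v$. Put $Z:=\sum_v z(v)$. Thus $Z=0$ exactly when no three distinct lines are concurrent. Logarithms are to base 2.

Our main combinatorial result is the following.

**Theorem 1.1.** *Let $1\le k\le k_0$. The number of edges of $\mathcal A(L)$ that have fewer than $k$ copies strictly above them is at most $3(n+Z)(1+\log k)$.*

Without the restriction $k\le k_0$, the number of such edges can be $\Theta(nk)$. We use the bound to analyze a depth-first search of these edges.

**Theorem 1.2.** *All the maximum-level vertices of $\mathcal A(L)$ can be computed in $O((n+Z)\log n\log^2 k_0)$ time. In particular, if no three distinct lines are concurrent, then the running time is $O(n\log^3 n)$.*

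The parameter $Z$ can be large, so we also give a bound that does not involve it. Sweep a vertical line over a simple arrangement of $n$ lines. Let $f(n)$ be the maximum, over all such arrangements and all $j$, of the number of times that the set of the $j$ highest lines changes.

**Theorem 1.3.** *On every input, the same algorithm runs in $O((n+f(n))\log n\log k_0)$ time.*

Dey [Dey98] proved that $f(n)=O(n^{4/3})$. A power saving appears in [OAI26]. Gu [Gu26] has announced a bound equivalent to $f(n)\le n^{1+o(1)}$, which we quote from [HL26]. With Gu's bound, Theorem 1.3 gives running time $n^{1+o(1)}$.

Theorems 1.1 and 1.2 use none of these results. The proof of Theorem 1.1 needs only that two lines cross at most once, so it applies to pseudolines too. In contrast, Holmsen and Lee [HL26] construct pseudoline arrangements in which a single unrestricted level has $\Omega(n^{1.27})$ vertices.

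We fall short of a full solution of the exercise. We do not attain $O(n\log n)$ time, and we obtain a polylogarithmic overhead only when $Z$ is near-linear.

The paper is organized as follows. Section 2 arranges the relevant edges in a tree and proves Theorem 1.1. Section 3 presents the algorithm and proves Theorem 1.2. Section 4 proves Theorem 1.3.

## 2. The edges above a level

Fix an order among the copies of each line, and regard earlier copies as lying above later ones. The copies are then totally ordered from top to bottom at every abscissa that is not the abscissa of a vertex.

### 2.1. The tree of edges

The *range* of an edge $e$ is its open projection onto the $x$-axis. Let $S(e)$ be the set of copies that contain $e$ or pass above it. Over the range of $e$, all other copies pass strictly below $e$.

Call $e$ *terminal* if it has an endpoint $v$ such that all the copies through $v$ belong to $S(e)$. Every endpoint $v$ of an edge $e$ satisfies
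$$c(v)\ge |S(e)|, \tag{2.1}$$
with equality exactly when all the copies through $v$ belong to $S(e)$.

The next lemma is a local form of the doubling argument of [HHMOS20].

**Lemma 2.1.** *Let $e$ be a non-terminal edge with $S(e)\neq L$. Over the range of $e$, the upper envelope of $L\setminus S(e)$ is a chain of entire edges of $\mathcal A(L)$, which passes through each endpoint of $e$. If $e$ is bounded, then the chain has at least two edges.*

**Proof.** Over the range of $e$, the envelope lies strictly below all the copies in $S(e)$. Hence the vertices of $\mathcal A(L)$ on this portion of the envelope are exactly its breakpoints.

Let $v$ be an endpoint of $e$. No copy in $L\setminus S(e)$ passes above $v$, and one of them passes through $v$, since $e$ is not terminal. So the envelope passes through $v$. Finally, a chain consisting of one edge cannot join the two endpoints of $e$, since it would then lie on the line of $e$. $\Box$

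We call the edges of this chain the *children* of $e$. We add a formal root, with $S=\emptyset$ and range $\mathbb R$, whose children are the edges of the upper envelope of $L$. If $h$ is a child of $p$, then $S(h)$ consists of $S(p)$ and the copies of the line of $h$.

At a vertex between two consecutive children, the line of each of them passes through an endpoint of the other and is not in the other's set $S$. Hence a child can be terminal only because of an endpoint that it shares with its parent. Every node therefore has at most two terminal children, and the root has none.

Fix $1\le k\le n$. The algorithm may stop in the middle of its search, so we bound partial trees too. Call a tree $\mathcal T$, formed by the root and some of its descendants, *admissible* if every node $p$ that has children in $\mathcal T$ satisfies the following conditions.

(a) $|S(p)|<k$, and $p$ is the root or is non-terminal.

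(b) The children of $p$ in $\mathcal T$ form a left-to-right prefix of its chain, and $c(v)\ge k$ for each vertex $v$ between two consecutive children in this prefix.

We call the vertices in (b) the *separators* of $p$. A separator determines $p$: it is the edge directly above the separator, or the root if there is no such edge.

**Lemma 2.2.** *An admissible tree contains at most $3(n+Z)(1+\log k)$ edges of $\mathcal A(L)$.*

### 2.2. Upper bound

Fix an admissible tree $\mathcal T$ and a power of two $M\le k$. *Mark* each non-terminal edge of $\mathcal T$ whose parent $q$ satisfies
$$M\le k-|S(q)|<2M.$$
We will show that at most $n+Z$ edges are marked.

For a marked edge $e$ with parent $q$, let $\hat S(e)$ consist of $S(q)$ and the top copy of the line of $e$. Then
$$|\hat S(e)|\le k-M+1. \tag{2.2}$$
Moreover, $\hat S(e)$ is an initial segment of the top-to-bottom order throughout the range of $e$. For a node $p$, put
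$$\beta(p):=\max\{\,k-2M+1,\ |S(p)|\,\}.$$

The main step is to show that few copies are used on both sides of a separator.

**Lemma 2.3.** *Let $v$ be a separator of $p$. Let $U^-$ be the union of the sets $\hat S(e)$ over the marked proper descendants $e$ of $p$ that lie to the left of $v$. Define $U^+$ in the same way on the right. Then*
$$|U^-\cap U^+|\le\beta(p)+z(v).$$

**Proof.** Let $a$ and $b$ be the lines through $v$ of smallest and largest slope, respectively. The child of $p$ that ends at $v$ lies on $a$, and the child that starts at $v$ lies on $b$. Let $P$ be the set of copies through $v$. The copies strictly above $v$ are those of $S(p)$, so $c(v)=|S(p)|+|P|$.

We first claim that $U^-$ contains no copy of $b$. Otherwise $b$ supports a proper descendant $h$ of $p$, to the left of $v$, which is either marked or an ancestor of a marked edge. In both cases $h$ is non-terminal. So some line $g$, whose copies are not in $S(h)$, passes through the right endpoint of $h$. Since $g$ lies below $h$, its slope is larger than that of $b$. It therefore passes above the child of $p$ that starts at $v$. But only copies in $S(p)\subseteq S(h)$ do so, a contradiction.

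Symmetrically, $U^+$ contains no copy of $a$. Hence at most $z(v)$ elements of $P$ belong to $U^-\cap U^+$. Put
$$C:=(U^-\cap U^+)\setminus(S(p)\cup P).$$
It remains to show that $|S(p)|+|C|\le\beta(p)$. This is clear if $C$ is empty, so assume that it is not.

Choose $\xi>x(v)$ so that no vertex has its abscissa in $(x(v),\xi]$. The copies in $C$ pass strictly below $v$, so at $\xi$ they lie below all the copies in $S(p)\cup P$. Let $y$ be the lowest copy of $C$ at $\xi$. There are marked descendants $e$ and $e'$ of $p$, to the left and to the right of $v$ respectively, with $y\in\hat S(e)\cap\hat S(e')$.

Choose generic abscissae $x<\xi<x'$ in the ranges of $e$ and $e'$. Two copies change their order at most once, so a copy that lies above $y$ at $\xi$ lies above $y$ at $x$ or at $x'$. It then belongs to $\hat S(e)$ or to $\hat S(e')$. Thus
$$S(p)\cup P\cup C\subseteq \hat S(e)\cup\hat S(e').$$
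Both sets on the right contain $S(p)\cup\{y\}$. By (2.2),
$$c(v)+|C|\le 2(k-M+1)-|S(p)|-1.$$
Since $c(v)\ge k$, we obtain $|S(p)|+|C|\le k-2M+1\le\beta(p)$. $\Box$

For a node $p$, let $N(p)$ be the number of its marked proper descendants, and let $U(p)$ be the union of their sets $\hat S$. Let $Z(p)$ be the sum of $z(v)$ over the separators of $p$ and of its descendants.

**Lemma 2.4.** *If $N(p)>0$, then $|U(p)|\ge\beta(p)+N(p)-Z(p)$.*

**Proof.** We use induction from the leaves upwards. Let $e_1,\dots,e_j$ be, from left to right, the children of $p$ whose subtrees contain marked edges. Let $N_i$ be the number of marked edges in the subtree of $e_i$, including $e_i$ itself, and let $U_i$ be the union of their sets $\hat S$. We claim that
$$|U_i|\ge\beta(p)+N_i-Z(e_i). \tag{2.3}$$

If $e_i$ is not marked, this follows from the induction hypothesis and $\beta(e_i)\ge\beta(p)$.

If $e_i$ is marked, then $|S(p)|\ge k-2M+1$, so $\beta(p)=|S(p)|$. When $N(e_i)=0$, we have $|U_i|=|S(p)|+1$, as required. When $N(e_i)>0$, we have $\beta(e_i)\ge|S(e_i)|\ge\beta(p)+1$ and $N_i=N(e_i)+1$, and the induction hypothesis again gives (2.3).

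For $i<j$, let $v_i$ be the right endpoint of $e_i$, which is a separator of $p$. By Lemma 2.3,
$$|(U_1\cup\dots\cup U_i)\cap U_{i+1}|\le\beta(p)+z(v_i).$$
Adding the sets one at a time, we get
$$|U(p)|\ge\sum_{i=1}^{j}\bigl(\beta(p)+N_i-Z(e_i)\bigr)-\sum_{i=1}^{j-1}\bigl(\beta(p)+z(v_i)\bigr)\ge\beta(p)+N(p)-Z(p).\qquad\Box$$

**Proof of Lemma 2.2.** Apply Lemma 2.4 at the root, where $|U|\le n$ and $\beta\ge0$. It shows that at most $n+Z$ edges are marked.

By (a), each non-terminal edge of $\mathcal T$ is marked for exactly one of the $1+\lfloor\log k\rfloor$ choices of $M$. So there are at most $(n+Z)(1+\log k)$ non-terminal edges. Each terminal edge is a child of a non-terminal one, and no edge has more than two terminal children. The bound follows. $\Box$

**Proof of Theorem 1.1.** Since $k\le k_0$, the equality case of (2.1) shows that no edge with $|S(e)|<k$ is terminal. Starting at the root, add all the children of every node with $|S|<k$. The resulting tree is admissible.

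Consider the edges met by a generic vertical line, from top to bottom. The first is a child of the root. As long as the current edge has $|S|<k$, the next one is its child. Hence the tree contains every edge with fewer than $k$ copies strictly above it, and Lemma 2.2 applies. $\Box$

## 3. Algorithms

We first describe a procedure that decides, for a given $k\le n$, whether $k>k_0$.

**The decision procedure.** We search the tree depth-first, generating the children of each node one at a time, from left to right. On reaching an edge $e$, we proceed as follows.

1. If $|S(e)|\ge k$, we return to the parent.
2. If $|S(e)|<k$ and $e$ is terminal, we stop and answer "yes".
3. Otherwise we search the children of $e$, and then return to the parent.

If the search ends without stopping, we answer "no".

If we stop at $e$, then some endpoint $v$ of $e$ has $c(v)=|S(e)|<k$, so the answer is correct. Conversely, suppose that $c(v)<k$ for some vertex $v$. Let $e$ be the lowest edge that leaves $v$ to the right. It is terminal, and $|S(e)|=c(v)$. Every edge above $e$, just to the right of $v$, has $|S|<k$. A search that does not stop would descend through these edges and reach $e$, where it must stop.

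**Lemma 3.1.** *The edges reached by the procedure form an admissible tree.*

**Proof.** Condition (a) and the prefix property hold by construction. For the remaining condition, we claim that when the search returns from an edge $e$ with right endpoint $v$, we have $c(v)\ge k$. If $|S(e)|\ge k$, this is (2.1). Otherwise the search has already returned from the last child of $e$, which also ends at $v$, and the claim follows by induction. Every separator is the right endpoint of an edge from which the search has returned. $\Box$

**Implementation.** While at a node $p$, we maintain the upper envelope of the lines whose copies are not in $S(p)$. Entering a child deletes one line, and leaving it reinserts that line.

We use the dual of the dynamic convex hull structure of Brodal and Jacob [BJ02]. It supports insertions and deletions in $O(\log n)$ amortized time, and extreme-point and neighbor queries in $O(\log n)$ time. With $O(1)$ such operations we can find the first child of a node, find the next sibling of an edge, or test whether the envelope passes through a given vertex. The last operation, applied after deleting the line of $e$, tests whether $e$ is terminal.

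Two simple measures remove degeneracies from the structure. From each class of parallel lines we store only the highest remaining one. We also replace each stored line $y=sx+t$ by $y=sx+t+\varepsilon s^2$, for a symbolic $\varepsilon>0$. By strict convexity of $s^2$, the middle one of three concurrent lines then passes below the crossing of the other two. The perturbed envelope therefore has the same sequence of edges as the true one. All tests at vertices use the unperturbed lines.

Thus, after $O(n\log n)$ time for initialization, the procedure spends $O(\log n)$ amortized time per edge reached.

**Proof of Theorem 1.2.** We have $2\le k_0\le n$. Exponential search followed by binary search finds $k_0$ with $O(\log k_0)$ calls to the procedure, all with $k\le\min\{2k_0,n\}$. By Lemmas 2.2 and 3.1, each call takes $O((n+Z)\log k_0\log n)$ time.

To report the vertices, run the procedure once more, with $k=k_0$. It does not stop early. At each edge $e$ with $|S(e)|=k_0$ that has a left endpoint $v$, test whether all the copies through $v$ are in $S(e)$, and report $v$ if they are. By (2.1), every reported vertex has $c(v)=k_0$. Conversely, every such vertex is reported exactly once, from the lowest edge that leaves it to the right. $\Box$

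## 4. The case of many concurrent lines

We now bound the size of the search without reference to $Z$.

**Proof of Theorem 1.3.** It suffices to show that one call to the decision procedure reaches $O(n+f(n))$ edges.

At most $2n$ edges are unbounded. If the search stops early, at most $n$ edges lie on the path from the root to the edge where it stops. By Lemma 2.1, every other edge that has children in the search tree has at least two of them. It is therefore enough to show that $O(f(n))$ of the edges reached have $|S(e)|\ge k$.

These edges have pairwise disjoint ranges, so all but at most one have right endpoints, and these endpoints have distinct abscissae. Let $v$ be such an endpoint. Let $o$ be the number of copies strictly above $v$, and let $d\ge2$ be the number of copies through $v$. The parent of the edge has $|S|<k$, so $o<k\le o+d$. Hence $0<j-o<d$ for at least one $j\in\{k-1,k\}$.

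Just to the left of $v$, the $j$ highest copies include the $j-o$ copies through $v$ of smallest slope. Just to the right of $v$, they include the $j-o$ copies through $v$ of largest slope instead. These two multisets of slopes differ.

Now perturb the $n$ copies slightly into a simple arrangement. In a small interval around $x(v)$, the set of the $j$ highest lines must change. The intervals for different endpoints are disjoint, and there are two choices of $j$. So there are at most $2f(n)$ endpoints. $\Box$

**Remark.** The parameter $Z$ enters the proof of Theorem 1.1 at just one point. In Lemma 2.3, a line of intermediate slope through a separator can be an ancestor of marked edges on both sides, and it is then counted twice. We do not know whether Theorem 1.1 holds with $Z$ omitted. If Lemma 2.2 does, then the algorithm of Section 3 runs in $O(n\log^3 n)$ time on every input.
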